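\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vD}{\mathrm{D}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[Two-bubble solutions in dimension 6]{A short construction of two-bubble solutions\\ for the energy-critical NLS in dimension 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

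\begin{document}

\begin{abstract}
Jendrej, Li and Xu proved that the focusing energy-critical Schr\"odinger equation on $\bR^6$ has a radial solution which, as $t\to-\infty$, converges to a sum of two ground states with perpendicular phases and scales $1$ and $\eee^{-|t|}$. We give a short proof of this theorem, and improve the bound on the error from $O(\eee^{-|t|/2})$ in $\dot H^1$ to $O(\eee^{-|t|})$ in $H^1$.

Neither bubble is modulated. The starting point is an elementary differential inequality for the $L^2$ distance to the large bubble. It yields a bound in a negative Sobolev space which reduces the whole analysis to one coercivity inequality near the small bubble.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns radial solutions of
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u+f(u)=0,\qquad f(u):=|u|u,\qquad (t,x)\in\bR\times\bR^6 .
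\end{equation}
Let $\cE$ be the space of radial functions in $\dot H^1(\bR^6;\bC)$, with the norm $\|v\|_\cE:=\|\nabla v\|_{L^2}$. In terms of the conserved energy
\[
E(v):=\int_{\bR^6}\Big(\frac12|\nabla v|^2-\frac13|v|^3\Big)\ud x,\qquad \vD E(v)=-\Delta v-f(v),
\]
the equation reads $\partial_tu=-i\vD E(u)$. Both $E$ and $\|\cdot\|_\cE$ are unchanged by the scaling $v_\lambda(x):=\lambda^{-2}v(x/\lambda)$. The function
\[
W(x):=\Big(1+\frac{|x|^2}{24}\Big)^{-2}
\]
satisfies $-\Delta W=W^2$. The stationary solutions $\eee^{i\theta}W_\lambda$ are the \emph{ground states}, or \emph{bubbles}.

The dynamics below the energy $E(W)$ was described by Kenig and Merle \cite{KM} and Killip and Visan \cite{KV}, and the radial dynamics at this energy by Duyckaerts and Merle \cite{DM} and Li and Zhang \cite{LZ}. At the energy $2E(W)$ one can look for \emph{pure two-bubbles}, which converge to a sum of two ground states with separating scales and emit no radiation. Jendrej \cite{J17} constructed them in dimensions $N\geq7$, where the small scale is a power of $|t|$. In dimension $6$ it is exponential, and the construction is due to Jendrej, Li and Xu \cite{JLX}. There are related constructions for wave equations \cite{J19,HK}, the Hartree equation \cite{JLXh} and Schr\"odinger maps \cite{Yin}.

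The proof in \cite{JLX} modulates the scale and the phase of each bubble. Because $W\notin\dot H^{-1}(\bR^6)$, the orthogonality conditions are truncated at a large radius. This calls for two-bubble coercivity estimates with explicit dependence on that radius, and for a second system of modulation equations for corrected parameters. The proof below needs none of these steps.

\subsection{Main results}

\begin{mainthm}\label{thm:main}
There exist $T_0<0$, $C>0$ and a radial solution $u\in C((-\infty,T_0];H^1(\bR^6))$ of \eqref{eq:nls} such that
\begin{equation}\label{eq:main}
\big\|u(t)-\big({-}iW+W_{\eee^{-|t|}}\big)\big\|_{H^1}\leq C\eee^{-|t|}\qquad\text{for all }t\leq T_0 .
\end{equation}
\end{mainthm}

\begin{remark}
This contains \cite[Theorem 1]{JLX}, together with the bound $C\eee^{-|t|/2}$ in $\cE$ obtained there.
\end{remark}

\begin{remark}
No result of \cite{JLX} or \cite{J17} is used. We quote only the local Cauchy theory, the Strichartz estimates and two classical facts on the linearization at a single ground state. They are stated in Sections~\ref{ssec:lin} and~\ref{ssec:cauchy}.
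\end{remark}

\subsection{Outline of the proof}
We \emph{prescribe} the scale $\lambda(t):=\eee^t$ and write
\[
u=-iW+w,\qquad w=W_\lambda+g,\qquad g=\beta\Lambda W_\lambda+i\theta W_\lambda+h .
\]
The last formula is the orthogonal decomposition in $\cE$ along the two symmetry directions of $W_\lambda$. The proof rests on three observations.

First, every solution in $H^1$ satisfies $\ddt\|w\|_{L^2}^2\leq2\|w\|_{L^2}^2$, and this is exactly the growth rate of $\|W_\lambda\|_{L^2}^2$. So $\|w\|_{L^2}\lesssim\lambda$ holds with no bootstrap. As the nonlinearity is quadratic, it follows that $\|w\|_{H^{-4}}\lesssim\lambda^2$. By interpolation, every quadratic term in $h$ which contains a factor $\|h\|_{L^2}$ is then negligible. This disposes of the potential created by the large bubble, and hence of its neutral and unstable modes. It also allows us to truncate the virial identity by a fixed cut-off.

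Second, up to acceptable errors the large bubble acts on the small one through a linear term: $\partial_tw\simeq-i\vD E(w)+\bar w$.

Third, the cubic part of the energy vanishes on the symmetry directions. For this reason the linear decomposition of $g$ is precise enough. The numbers $\beta$ and $\theta$ are never differentiated. We read off $\beta$ from $\|w\|_{L^2}$, an upper bound for $\theta$ from the energy, and a lower bound for $\theta$ from a virial functional.

Several ideas are borrowed. Bounding the phase from one side by energy conservation and from the other by a virial correction is the method of Jendrej \cite{J17}, also followed in \cite{JLX}. Virial corrections appear earlier in the work of Rapha\"el and Szeftel \cite{RS}. Obtaining the solution as a limit of solutions starting at times $T_n\to-\infty$ goes back to Merle \cite{Merle} and Martel \cite{Martel}. The unstable mode of the small bubble is handled by shooting, as in C\^ote, Martel and Merle \cite{CMM} and in \cite{J17,JLX}.

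Section~\ref{sec:var} collects the static estimates and the Cauchy theory. Section~\ref{sec:rem} studies the evolution of $w$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:boot}.

\subsection{Notation}
Function spaces are regarded as real vector spaces, and $\la v,w\ra:=\Re\int_{\bR^6}\bar vw\ud x$. We put $r:=|x|$, $\Lambda:=2+x\cdot\nabla$ and $C_1:=\|W\|_{L^2}^2$. Then
\begin{equation}\label{eq:W}
\Lambda W=2\,\frac{24-r^2}{24+r^2}\,W,\qquad \la W,\Lambda W\ra=-C_1,\qquad \|W_\lambda\|_{L^2}^2=C_1\lambda^2,\qquad W_\lambda\lesssim\min(r^{-2},\lambda^2r^{-4}).
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ are absolute. The Sobolev embedding $\cE\subset L^3$ is used without mention.

\section{Variational estimates}\label{sec:var}

\subsection{Linearization near a ground state}\label{ssec:lin}
The real differential of $f$ is
\[
f'(z)\xi=|z|\xi+\frac{z}{|z|}\Re(\bar z\xi),\qquad f'(0)=0 .
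\]
It is homogeneous of degree one and smooth for $z\neq0$, hence globally Lipschitz in $z$. Consequently $N(z,\xi):=f(z+\xi)-f(z)-f'(z)\xi$ satisfies
\begin{equation}\label{eq:N}
|N(z,\xi)|\lesssim|\xi|^2,\qquad |N(z,\xi)-N(z,\xi')|\lesssim(|\xi|+|\xi'|)\,|\xi-\xi'| .
\end{equation}
The Hessian of the energy at $W$ is
\[
Lg:=-\Delta g-f'(W)g=L^+\Re g+iL^-\Im g,\qquad L^+:=-\Delta-2W,\quad L^-:=-\Delta-W .
\]
Let $\cK_\lambda:=\operatorname{span}_\bR(\Lambda W_\lambda,iW_\lambda)$, and let $d_\lambda(g)$ be the distance in $\cE$ from $g$ to $\cK_\lambda$. The operator $L$ vanishes on $\cK_1$. We use two known facts.

The first is the spectrum of the problem $-\Delta\phi=\mu W\phi$ on real radial functions in $\dot H^1$, which is the zonal spectrum of the sphere $\mathbb S^6$ in stereographic coordinates; see \cite{Rey,BE}. The eigenvalues are $\mu_j=(j+2)(j+3)/6$ for $j\geq0$, and they are simple. The eigenfunctions form an orthogonal basis which begins with $W$ and $\Lambda W$. It follows that $L^-\geq0$ with kernel $\bR W$, and that
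\begin{equation}\label{eq:gap}
\la Lg,g\ra\geq\tfrac25\,d_1(g)^2\qquad\text{if }g\in\cE\text{ and }\la\nabla W,\nabla g\ra=0 .
\end{equation}

The second is the existence of $\nu>0$ and of nonzero real radial Schwartz functions $\cY^{(1)},\cY^{(2)}$ with
\begin{equation}\label{eq:Y}
L^+\cY^{(1)}=-\nu\cY^{(2)},\qquad L^-\cY^{(2)}=\nu\cY^{(1)};
\end{equation}
see \cite[Lemma 5.1]{DM} and, for dimension $6$, \cite[Section 2.2]{LZ} or \cite[Section 3.1]{CFR}. Since $\cY^{(2)}\notin\bR W$, we have $\nu\la\cY^{(1)},\cY^{(2)}\ra=\la L^-\cY^{(2)},\cY^{(2)}\ra>0$. We normalize the pair by $\la\cY^{(1)},\cY^{(2)}\ra=1$.

\subsection{Coercivity near one bubble}
The important feature of the next inequality is that its error is quartic.

\begin{proposition}\label{prop:coer}
There exist $\eta,c,C>0$ such that, for $\lambda>0$ and $g\in\cE$ with $\|g\|_\cE\leq\eta$, each of the two numbers $\la\vD E(W_\lambda+g),g\ra$ and $E(W_\lambda+g)-E(W)$ is at least
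\[
c\,d_\lambda(g)^2-C\la\lambda^{-2}\cY^{(2)}_\lambda,g\ra^2-C\|g\|_\cE^4 .
\]
\end{proposition}

\begin{proof}
By scaling we take $\lambda=1$. Since
\[
E(W+g)-E(W)=\int_0^1\la\vD E(W+sg),sg\ra\,\frac{\mathrm{d}s}{s},
\]
it suffices to estimate $\la\vD E(W+g),g\ra=\la Lg,g\ra-\la N(W,g),g\ra$.

The quadratic part is treated by the usual argument for a form of index one. We have $\la L\cY^{(1)},\cY^{(1)}\ra=-\nu<0$, so $\la\nabla W,\nabla\cY^{(1)}\ra\neq0$ by \eqref{eq:gap}. Hence \eqref{eq:gap} applies to $g+s\cY^{(1)}$ for some $s\in\bR$, and gives
\[
\tfrac25\,d_1(g+s\cY^{(1)})^2\leq\la Lg,g\ra-2\nu s\la\cY^{(2)},g\ra-\nu s^2\leq\la Lg,g\ra+2\nu\la\cY^{(2)},g\ra^2-\tfrac\nu2s^2 .
\]
As $d_1(g)\lesssim d_1(g+s\cY^{(1)})+|s|$, we obtain
\begin{equation}\label{eq:quad}
d_1(g)^2\lesssim\la Lg,g\ra+2\nu\la\cY^{(2)},g\ra^2 .
\end{equation}

Let $k=\beta\Lambda W+i\theta W$ be the orthogonal projection of $g$ on $\cK_1$. By \eqref{eq:N} and H\"older's inequality,
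\[
|\la N(W,g),g\ra-\la N(W,k),k\ra|\lesssim\|g\|_\cE^2\,d_1(g).
\]
Pointwise $|k|\lesssim\|g\|_\cE W$, so for small $\eta$ Taylor's formula gives $N(W,k)=k\Re k+\frac12(\Im k)^2+O(|k|^3/W)$. Therefore
\[
\la N(W,k),k\ra=\beta^3\int(\Lambda W)^3\ud x+\frac32\beta\theta^2\int W^2\Lambda W\ud x+O(\|g\|_\cE^4).
\]
Both integrals vanish, because the inversion $r\mapsto24/r$ preserves the measure $W^3r^5\ud r$ and changes the sign of $\Lambda W/W$. Thus $|\la N(W,g),g\ra|\lesssim\|g\|_\cE^2\,d_1(g)+\|g\|_\cE^4$. We conclude by \eqref{eq:quad} and Young's inequality.
\end{proof}

\subsection{The action of the large bubble}
From now on $V:=-iW$. For $z\in\bC$ define the following function of $x$:
\[
\cR(z):=i\big(f(V+z)-f(V)-f(z)\big)-\bar z .
\]
Since $\vD E(V)=0$, the function $u=V+w$ solves \eqref{eq:nls} if and only if
\begin{equation}\label{eq:w}
\partial_tw=-i\vD E(w)+\bar w+\cR(w).
\end{equation}
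For $w\in H^1$, the derivative of $E(V+sw)-E(sw)$ in $s$ is $-\la s\bar w+\cR(sw),iw\ra$. Hence
\begin{equation}\label{eq:split}
E(V+w)=E(W)+E(w)+\int\Re w\,\Im w\ud x-\int_0^1\la\cR(sw),iw\ra\ud s .
\end{equation}

\begin{lemma}\label{lem:R}
For all $z\in\bC$ and $x\in\bR^6$,
\begin{equation}\label{eq:R}
|\cR(z)|\lesssim\min(1,|z|)+(1-W)|z|+(|z|-\Re z).
\end{equation}
In particular $|\cR(z)|\lesssim|z|$.
\end{lemma}

\begin{proof}
Recall that $|V|\leq1$. The quantity
\[
f(V+z)-f(V)-f(z)-f'(z)V=N(z,V)-f(V)=\int_0^1\big(f'(V+sz)-f'(sz)\big)z\ud s-f'(z)V
\]
is $O(1)$ by the second expression and $O(|z|)$ by the third. Next, $f'(z)V=f'(z)(-i)+O((1-W)|z|)$. Finally, for $z\neq0$,
\[
if'(z)(-i)=|z|-i\frac z{|z|}\Im z=\bar z+(|z|-\Re z)\Big(2+\frac z{|z|}\Big).\qedhere
\]
\end{proof}

\subsection{The Cauchy problem}\label{ssec:cauchy}
We recall the local theory in dimension $6$; see \cite{CW,Caz,TV,CFH}. For each $u(T)\in H^1$ there is a unique maximal solution $u\in C([T,T_+);H^1)$ of \eqref{eq:nls}. It belongs to $L^2_{\rm loc}([T,T_+);W^{1,3})$, conserves $E$, and is radial if $u(T)$ is. If $T_+<\infty$, then $\|u\|_{L^4([T,T_+)\times\bR^6)}=\infty$. For $T_1<T_+$, the solution map is defined and Lipschitz from an $H^1$-neighborhood of $u(T)$ to $C([T,T_1];H^1)$.

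Applying the Lipschitz bound to translates of $u$, we see that $u(T)\in H^2$ implies $u\in L^\infty_{\rm loc}([T,T_+);H^2)$. In that case $\partial_tu$ is weakly continuous in $L^2$. Our data will lie in $H^2$, and this justifies the differentiations and integrations by parts below.

We also use the endpoint Strichartz estimate \cite{KT}. If $(i\partial_t+\Delta)v=F_1+F_2$ on an interval containing $t_1$, then
\begin{equation}\label{eq:str}
\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_tL^3_x}\lesssim\|v(t_1)\|_{L^2}+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^2_tL^{3/2}_x},
\end{equation}
and $v$ is continuous in $L^2$ when the right-hand side is finite.

\section{Analysis of the remainder}\label{sec:rem}
In the rest of the paper $\lambda=\lambda(t):=\eee^t$, so that $\partial_tW_\lambda=-\Lambda W_\lambda$. The time $T_0<0$ is an absolute constant with $|T_0|$ sufficiently large. Given $T<T_0$ and $\sigma\in[-1,1]$, let $u$ be the solution with
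\begin{equation}\label{eq:data}
u(T)=V+W_{\lambda(T)}+\sigma\lambda(T)^{3/2}\,\cY^{(1)}_{\lambda(T)}\in H^2 .
\end{equation}
We set $w:=u-V$ and $g:=w-W_\lambda$, and consider times $t\in[T,T_+)$ with $t\leq T_0$. No implicit constant depends on $T_0$, $T$, $\sigma$ or $t$.

\subsection{Bounds in weak norms}
The first estimate holds without any assumption on $g$.

\begin{lemma}\label{lem:weak}
We have $\|w(t)\|_{L^2}\lesssim\lambda$ and $\|w(t)\|_{H^{-4}}\lesssim\lambda^2$.
\end{lemma}

\begin{proof}
In dimension $6$ we have $r^{-4}\in L^1+L^2\subset H^{-4}$. So \eqref{eq:W} shows that
\begin{equation}\label{eq:dom}
|v|\lesssim W_\lambda\quad\Longrightarrow\quad\|v\|_{L^2}\lesssim\lambda\ \text{ and }\ \|v\|_{H^{-4}}\lesssim\lambda^2 .
\end{equation}
In particular both claims hold at $t=T$.

The equation can be written $\partial_tw=i\Delta w+i|u|w+(|u|-W)W$. Since $\big||u|-W\big|\leq|w|$ and $W\leq1$,
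\[
\frac12\ddt\|w\|_{L^2}^2=\int(|u|-W)W\,\Re w\ud x\leq\|w\|_{L^2}^2 .
\]
Thus $\lambda^{-1}\|w\|_{L^2}$ is nonincreasing, which proves the first claim.

For the second, write $\partial_tw=Zw+iN(V,w)$, where
\[
Zy:=i\Delta y+if'(V)y=i\Delta y+iWy-W\Im y .
\]
For $y\in H^2$ we have
\begin{equation}\label{eq:Z}
\la Zy,y\ra=-\int W\,\Re y\,\Im y\ud x\leq\tfrac12\|y\|_{L^2}^2 .
\end{equation}
For each integer $s$, the operator $Z-1:H^{s+2}\to H^s$ is a compact perturbation of the isomorphism $i\Delta-1$. Its kernel lies in $H^2$ by elliptic regularity, and is trivial by \eqref{eq:Z}. So $Z-1$ is an isomorphism.

Let $y:=(Z-1)^{-2}w$. Then $\|y\|_{L^2}$ is comparable to $\|w\|_{H^{-4}}$, and
\[
\|\partial_ty-Zy\|_{L^2}\lesssim\|N(V,w)\|_{H^{-4}}\lesssim\|N(V,w)\|_{L^1}\lesssim\|w\|_{L^2}^2\lesssim\lambda^2 .
\]
With \eqref{eq:Z} this gives $\ddt\|y\|_{L^2}^2\leq2\|y\|_{L^2}^2+C\lambda^4$, that is, $\ddt\big(\lambda^{-2}\|y\|_{L^2}^2\big)\leq C\lambda^2$. Integration from $T$ yields $\|y\|_{L^2}\lesssim\lambda^2$.
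\end{proof}

\subsection{Energy, mass and virial}
Fix a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. Define
\[
\varphi(r):=\int_0^r\chi(s)^2\ud s,\qquad p:=\varphi'+\frac{5\varphi}r,\qquad Av:=\varphi\,\partial_rv+\frac12pv .
\]
Then $0\leq\varphi\lesssim\min(1,r)$, the functions $p$ and $\Delta p$ are bounded, and $p=6$ for $r\leq1$. Since $p$ is the divergence of $\varphi\,x/r$, we have
\begin{equation}\label{eq:anti}
\int v\,A\tilde v\ud x=-\int\tilde v\,Av\ud x\qquad\text{for }v,\tilde v\in H^1 .
\end{equation}
In particular $\la iv,A\tilde v\ra$ is symmetric in $v$ and $\tilde v$. The virial functional is
\[
\psi(t):=\la iW_\lambda,w\ra+\frac12\la iw,Aw\ra .
\]

Projecting $g$ orthogonally in $\cE$ on $\cK_\lambda$, we write
\[
g=\beta\Lambda W_\lambda+i\theta W_\lambda+h,\qquad |\beta|+|\theta|\lesssim\|g\|_\cE,\qquad \|h\|_\cE=d_\lambda(g).
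\]
All errors will be measured by
\[
\delta:=\lambda^3+\lambda^{2/5}\|h\|_{H^1}^{9/5}.
\]

\begin{lemma}\label{lem:exp}
At any time at which $\|g\|_\cE\leq\lambda^{8/9}$, we have $\|h\|_{L^2}^2\lesssim\delta$ and
\begin{gather}
E(u)=E(W)+E(w)+C_1\lambda^2\theta+O(\delta),\label{eq:energy}\\
\|w\|_{L^2}^2=C_1\lambda^2(1-2\beta)+O(\delta),\qquad \ddt\|w\|_{L^2}^2=2\|w\|_{L^2}^2+O(\delta),\label{eq:mass}\\
\psi=C_1\lambda^2\theta+O(\delta),\qquad \psi'=\la\vD E(w),Aw-W_\lambda\ra+O(\delta).\label{eq:virial}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: terms containing $h$.}
Since $|w-h|\lesssim W_\lambda$, Lemma~\ref{lem:weak} and \eqref{eq:dom} give $\|h\|_{H^{-4}}\lesssim\lambda^2$. By interpolation,
\[
\|h\|_{L^2}\leq\|h\|_{H^{-4}}^{1/5}\|h\|_{H^1}^{4/5}\lesssim\lambda^{2/5}\|h\|_{H^1}^{4/5}.
\]
Put $m:=\min(1,r)$ and $h^*:=|h|+m|\nabla h|$. Hardy's inequality gives $\|h^*/m\|_{L^2}\lesssim\|h\|_{H^1}$, and scaling gives $\|mW_\lambda\|_{L^2}\leq\|r^{2/3}W_\lambda\|_{L^2}\lesssim\lambda^{5/3}$. Hence
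\begin{equation}\label{eq:h}
\int(W_\lambda+|h|)\,h^*\ud x\lesssim\big(\lambda^{5/3}+\|h\|_{L^2}\big)\|h\|_{H^1}\lesssim\delta,
\end{equation}
where we used Young's inequality in the form $\lambda^{5/3}X\leq\lambda^{13/4}+\lambda^{2/5}X^{9/5}$. In particular $\|h\|_{L^2}^2\lesssim\delta$.

Since $|AW_\lambda|+|A\Lambda W_\lambda|\lesssim W_\lambda$, we have the pointwise bounds
\begin{equation}\label{eq:ptw}
|g|+|Ag|\lesssim\lambda^{8/9}W_\lambda+h^*,\qquad |w|+|Aw|\lesssim W_\lambda+h^* .
\end{equation}
Also $|g|\lesssim\lambda^{8/9}W_\lambda+|h|$. So \eqref{eq:h} and \eqref{eq:W} imply
\begin{equation}\label{eq:g}
\int|g|\,(|g|+|Ag|)\ud x\lesssim\delta,\qquad \int W_\lambda\,g\ud x=C_1\lambda^2(-\beta+i\theta)+O(\delta).
\end{equation}
Moreover $\Im w=\theta W_\lambda+\Im h$, and $W_\lambda$ is orthogonal in $L^2$ both to $AW_\lambda$ and to $W_\lambda+\Lambda W_\lambda$. Thus
\begin{equation}\label{eq:cancel}
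\Big|\int AW_\lambda\,\Im w\ud x\Big|+\Big|\int(W_\lambda+\Lambda W_\lambda)\,\Im w\ud x\Big|\lesssim\delta .
\end{equation}

\textbf{Step 2: terms containing $\cR$.}
The right-hand side of \eqref{eq:R} is Lipschitz in $z$, uniformly in $x$, and does not increase when $z$ is replaced by $sz$ with $0\leq s\leq1$. We evaluate it at $z=w-h$. For this value $|z-W_\lambda|\leq\frac12W_\lambda$, so
\[
|z|-\Re z=\frac{(\Im z)^2}{|z|+\Re z}\leq\theta^2W_\lambda\lesssim\lambda W_\lambda,\qquad (1-W)|z|\lesssim\min(1,r^2)W_\lambda\lesssim\min(1,W_\lambda).
\]
Therefore $|\cR(sw)|\lesssim\min(1,W_\lambda)+\lambda W_\lambda+|h|$ for $0\leq s\leq1$. By \eqref{eq:W},
\[
\int\min(1,W_\lambda)\,W_\lambda\ud x\lesssim\int_0^{\sqrt\lambda}\lambda^2r\ud r+\int_{\sqrt\lambda}^\infty\lambda^4r^{-3}\ud r=\lambda^3 .
\]
Together with \eqref{eq:h} and \eqref{eq:ptw}, this gives
\begin{equation}\label{eq:Rint}
\int|\cR(sw)|\,(W_\lambda+|w|+|Aw|)\ud x\lesssim\delta\qquad\text{for }0\leq s\leq1 .
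\end{equation}

\textbf{Step 3: the expansions.}
We have $\Re w\,\Im w=W_\lambda\Im g+O(|g|^2)$, so \eqref{eq:energy} follows from \eqref{eq:split}, \eqref{eq:g} and \eqref{eq:Rint}.

The first part of \eqref{eq:mass} follows from \eqref{eq:g} by expanding $\|W_\lambda+g\|_{L^2}^2$. By \eqref{eq:w},
\[
\frac12\ddt\|w\|_{L^2}^2=\la w,\bar w+\cR(w)\ra=\|w\|_{L^2}^2-2\|\Im g\|_{L^2}^2+\la w,\cR(w)\ra,
\]
and the last two terms are $O(\delta)$ by \eqref{eq:g} and \eqref{eq:Rint}.

Substituting $w=W_\lambda+g$ in $\psi$, we get
\[
\psi=\int W_\lambda\,\Im g\ud x-\int AW_\lambda\,\Im w\ud x+\frac12\la ig,Ag\ra=C_1\lambda^2\theta+O(\delta)
\]
by \eqref{eq:g} and \eqref{eq:cancel}. Finally, $\psi'=\la i\partial_tw,Aw-W_\lambda\ra-\la i\Lambda W_\lambda,w\ra$. We insert \eqref{eq:w} and note that $\la i\bar w,Aw\ra=\Im\int w\,Aw\ud x=0$ by \eqref{eq:anti}. The result is
\[
\psi'=\la\vD E(w),Aw-W_\lambda\ra-\int(W_\lambda+\Lambda W_\lambda)\,\Im w\ud x+\la i\cR(w),Aw-W_\lambda\ra .
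\]
The last two terms are $O(\delta)$ by \eqref{eq:cancel} and \eqref{eq:Rint}.
\end{proof}

\subsection{The stable and unstable components}
Define
\[
\alpha^\pm:=\lambda^{-2}\big(\cY^{(2)}\pm i\cY^{(1)}\big)_\lambda,\qquad a^\pm(t):=\lambda^{-3/2}\la\alpha^\pm,g\ra .
\]
By \eqref{eq:data} we have $a^+(T)=a^-(T)=\sigma$.

\begin{lemma}\label{lem:modes}
Consider a time at which $\|g\|_\cE\leq\lambda^{8/9}$. If $|a^+|=1$ at this time, then $\ddt|a^+|>0$. If $|a^-|=1$, then $\ddt|a^-|<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:w},
\[
\partial_tg=i\big(\Delta+f'(W_\lambda)\big)g+iN(W_\lambda,g)+\big(\bar w+\cR(w)+\Lambda W_\lambda\big).
\]
By \eqref{eq:Y} and scaling, the scalar product of the first term with $\alpha^\pm$ is $\pm\nu\lambda^{-2}\la\alpha^\pm,g\ra$. The second term is $O(\lambda^{16/9})$ in $L^{3/2}$, and the third is $O(1)$ in $L^3$. Also $\|\alpha^\pm\|_{L^3}\lesssim\lambda^{-2}$ and $\|\alpha^\pm\|_{L^{3/2}}+\|\partial_t\alpha^\pm\|_{L^{3/2}}\lesssim1$. Hence $\lambda^2\ddt\la\alpha^\pm,g\ra=\pm\nu\la\alpha^\pm,g\ra+O(\lambda^{16/9})$, that is,
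\[
\lambda^2\ddt a^\pm=\Big({\pm}\nu-\frac32\lambda^2\Big)a^\pm+O(\lambda^{5/18}).
\]
The claim follows because $\lambda\leq\eee^{T_0}$ is small.
\end{proof}

\section{Bootstrap argument}\label{sec:boot}
We keep the notation of Section~\ref{sec:rem}.

\begin{proposition}\label{prop:boot}
Let $T\leq T_1\leq T_0$. Suppose that $u$ exists on $[T,T_1]$ and that on this interval
\begin{equation}\label{eq:boot}
\|g\|_\cE\leq\lambda^{8/9},\qquad |a^+|\leq1 .
\end{equation}
Then $\|g\|_{H^1}\lesssim\lambda$ on $[T,T_1]$. In particular $\|g\|_\cE<\lambda^{8/9}$ there.
\end{proposition}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Since $|a^-(T)|\leq1$, Lemma~\ref{lem:modes} gives $|a^-|\leq1$ on $[T,T_1]$. Therefore
\begin{equation}\label{eq:neg}
|\la\lambda^{-2}\cY^{(2)}_\lambda,g\ra|=\tfrac12\lambda^{3/2}|a^++a^-|\leq\lambda^{3/2}.
\end{equation}

\textbf{Step 1: energy.}
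At time $T$, formula \eqref{eq:data} gives $\theta=0$ and $\|g\|_\cE+\|h\|_{H^1}\lesssim\lambda^{3/2}$. At that time we thus have $\delta\lesssim\lambda^3$, and $E(w)=E(W)+O(\lambda^3)$ because $\vD E(W_\lambda)=0$. By \eqref{eq:energy} and conservation of energy,
\[
E(u(t))=2E(W)+O(\lambda(T)^3)\qquad\text{for all }t .
\]
For $t\in[T,T_1]$, Proposition~\ref{prop:coer}, \eqref{eq:neg} and $\|g\|_\cE^4\leq\lambda^3$ give $E(w)-E(W)\geq c\|h\|_\cE^2-C\lambda^3$. Using \eqref{eq:energy} again, together with $\|h\|_{L^2}^2\lesssim\delta$, we find
\[
c\|h\|_{H^1}^2+C_1\lambda^2\theta\leq C\delta .
\]
By Young's inequality, $\lambda^{2/5}\|h\|_{H^1}^{9/5}\leq\varepsilon\|h\|_{H^1}^2+C_\varepsilon\lambda^4$ for every $\varepsilon>0$. So
\begin{equation}\label{eq:upper}
\tfrac c2\|h\|_{H^1}^2+C_1\lambda^2\theta\leq C\lambda^3 .
\end{equation}
This shows that $\theta\leq C\lambda$. Since $|\theta|\lesssim\lambda^{8/9}$, it also shows that $\|h\|_{H^1}\lesssim\lambda^{13/9}$, and hence
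\begin{equation}\label{eq:delta}
\delta\lesssim\lambda^3+\lambda^{2/5}\lambda^{13/5}\lesssim\lambda^3\qquad\text{on }[T,T_1].
\end{equation}

\textbf{Step 2: virial.}
As $w$ is radial and $\varphi'=\chi^2$, integration by parts gives
\begin{align*}
\la\vD E(w),Aw\ra&=\int\Big(\chi^2|\nabla w|^2-\frac14(\Delta p)|w|^2-\frac p6|w|^3\Big)\ud x\\
&=\int\Big(|\nabla(\chi w)|^2+\Big(\chi\Delta\chi-\frac14\Delta p\Big)|w|^2-\frac p6|w|^3\Big)\ud x .
\end{align*}
For any $v\in H^1$ we have $\la\vD E(v),v\ra=\int(|\nabla v|^2-|v|^3)\ud x$ and $\la\vD E(v),W_\lambda\ra=\la v,W_\lambda^2\ra-\la f(v),W_\lambda\ra$. Since $\chi=1$ and $p=6$ for $r\leq1$, it follows that
\begin{equation}\label{eq:loc}
\big|\la\vD E(w),Aw-W_\lambda\ra-\la\vD E(\chi w),\chi w-W_\lambda\ra\big|\lesssim\int_{r\geq1}\big(|w|^2+|w|^3+W_\lambda^3\big)\ud x\lesssim\lambda^3 .
\end{equation}
The last inequality uses $|w|\lesssim\lambda^2r^{-4}+|h|$, $\|h\|_{L^2}^2\lesssim\lambda^3$ and $\|h\|_{L^3}^3\lesssim\lambda^{13/3}$.

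Put $\tilde g:=\chi w-W_\lambda=g-(1-\chi)w$. We have $\|(1-\chi)w\|_\cE\lesssim\lambda^2+\|h\|_{H^1}$, so $\|\tilde g\|_\cE\lesssim\lambda^{8/9}$. Also $\|\lambda^{-2}\cY^{(2)}_\lambda\|_{L^2(r\geq1)}\lesssim1$ and $\|w\|_{L^2(r\geq1)}\lesssim\lambda^{3/2}$, so \eqref{eq:neg} gives $|\la\lambda^{-2}\cY^{(2)}_\lambda,\tilde g\ra|\lesssim\lambda^{3/2}$. Proposition~\ref{prop:coer} applied to $\tilde g$ now yields
\[
\la\vD E(\chi w),\chi w-W_\lambda\ra\geq-C\lambda^3 .
\]
By \eqref{eq:virial}, \eqref{eq:delta} and \eqref{eq:loc}, we conclude that $\psi'\geq-C\lambda^3$. Since $w(T)$ is real, $\psi(T)=0$. Hence $\psi\geq-C\lambda^3$, and the first part of \eqref{eq:virial} gives $\theta\geq-C\lambda$. With \eqref{eq:upper}, this proves
\[
|\theta|\lesssim\lambda,\qquad\|h\|_{H^1}\lesssim\lambda^{3/2}.
\]

\textbf{Step 3: mass.}
By \eqref{eq:mass} and \eqref{eq:delta}, the derivative of $\lambda^{-2}\|w\|_{L^2}^2$ is $O(\lambda)$. At time $T$ this quantity equals $C_1+O(\lambda(T)^{3/2})$. So it equals $C_1+O(\lambda)$ on $[T,T_1]$, and the first part of \eqref{eq:mass} gives $|\beta|\lesssim\lambda$. Altogether
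\[
\|g\|_{H^1}\lesssim|\beta|+|\theta|+\|h\|_{H^1}\lesssim\lambda .\qedhere
\]
\end{proof}

\subsection{Choice of the initial data and passage to the limit}
We first check that the solution cannot blow up while \eqref{eq:boot} holds.

\begin{lemma}\label{lem:str}
Let $[t_1,t_2]\subset[T,T_0]$. If $u$ exists and $\|g\|_\cE\leq\lambda^{8/9}$ on $[t_1,t_2]$, then the norms of $u$ in $L^2([t_1,t_2];W^{1,3})$ and in $L^4([t_1,t_2]\times\bR^6)$ are bounded by a constant depending only on $t_1$.
\end{lemma}

\begin{proof}
We have $\|u\|_\cE\lesssim1$ and $|\nabla f(u)|\lesssim(\lambda^{-2}+|g|)|\nabla u|$. So \eqref{eq:str}, applied to $\nabla u$ on $[t_1,t_2]$, gives
\[
\|\nabla u\|_{L^2_tL^3_x}\lesssim1+\int_{t_1}^{t_2}\lambda^{-2}\ud t+\|g\|_{L^\infty_tL^3_x}\|\nabla u\|_{L^2_tL^3_x}.
\]
The last term can be absorbed because $|T_0|$ is large, and then $\|\nabla u\|_{L^2_tL^3_x}\lesssim\eee^{-2t_1}$. It remains to note that $\|u\|_{L^3}\lesssim1$ and $\|u\|_{L^4}^4\leq\|u\|_{L^3}^2\|u\|_{L^6}^2\lesssim\|\nabla u\|_{L^3}^2$.
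\end{proof}

\begin{proposition}\label{prop:shoot}
For every $T<T_0$ there exists $\sigma\in[-1,1]$ such that the solution with data \eqref{eq:data} exists and satisfies \eqref{eq:boot} on $[T,T_0]$.
\end{proposition}

\begin{proof}
For each $\sigma$, the bounds \eqref{eq:boot} hold at time $T$. Let $\tau=\tau(\sigma)$ be the supremum of those $T_1\in[T,T_0]$ for which $u$ exists and satisfies \eqref{eq:boot} on $[T,T_1]$. Lemma~\ref{lem:str} and the blow-up criterion give $\tau<T_+$. By continuity \eqref{eq:boot} holds on $[T,\tau]$, and Proposition~\ref{prop:boot} shows that $\|g\|_\cE<\lambda^{8/9}$ there.

Suppose that $\tau(\sigma)<T_0$ for every $\sigma$. Then $|a^+(\tau)|=1$, and Lemma~\ref{lem:modes} shows that $|a^+|<1$ on $[T,\tau)$. So $[-1,1]$ is the disjoint union of the sets
\[
S_\pm:=\{\sigma: a^+(\tau(\sigma))=\pm1\}.
\]
We have $\pm1\in S_\pm$, because $a^+(T)=\sigma$.

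Let $\sigma\in S_+$. By Lemma~\ref{lem:modes} there is $t_1\in(\tau,T_0)$ such that $u$ exists on $[T,t_1]$ and
\[
\|g\|_\cE<\lambda^{8/9}\ \text{ and }\ a^+>-1\ \text{ on }[T,t_1],\qquad a^+(t_1)>1 .
\]
By continuous dependence these conditions persist for nearby values of $\sigma$, and they imply membership in $S_+$. So $S_+$ is open in $[-1,1]$, and likewise $S_-$. This contradicts the connectedness of $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq1$, let $u_n$ be the solution given by Proposition~\ref{prop:shoot} with $T=T_0-n$. By Proposition~\ref{prop:boot}, it satisfies \eqref{eq:main} on $[T_0-n,T_0]$, with $C$ independent of $n$. Thus $u_n$ is uniformly bounded in $H^1$, and $\partial_tu_n$ in $H^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\leq T_0$, where $u$ is radial and weakly continuous. The bound \eqref{eq:main} passes to the weak limit.

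By Rellich's theorem, $f(u_n(t))\to f(u(t))$ in $L^1_{\rm loc}$ for each $t$, and these functions are uniformly bounded in $L^{3/2}$. So $u$ solves \eqref{eq:nls} in the sense of distributions. Lemma~\ref{lem:str} gives $u\in L^2([t_1,T_0];W^{1,3})$ for every $t_1<T_0$, whence $f(u)\in L^2([t_1,T_0];W^{1,3/2})$. Applying \eqref{eq:str} to $u$ and $\nabla u$, we obtain $u\in C((-\infty,T_0];H^1)$.
\end{proof}

\end{document}
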